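\documentclass[twoside,leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sumstar}{\sideset{}{^{\star}}\sum}

\begin{document}

\title[Sparse Sets of Moduli]{A Short Proof of the Bombieri-Vinogradov Type Theorem for Sparse Sets of Moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give one short proof of the two Bombieri-Vinogradov type theorems of Baier and Zhao, for well-distributed sets of moduli and for square moduli, quoting only textbook results. It rests on counting fractions without reducing them to lowest terms, and it lowers the density required of a well-distributed set from $Q^{3/4}$ to $Q^{2/3}$. The remaining theorems of Baier and Zhao follow in a few lines. A brief supplement recovers Baker's range $x^{1/2-\varepsilon}$ for square moduli.
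\end{abstract}

\maketitle

\section{Introduction and History}

Let $\Lambda$ and $\varphi$ be the functions of von Mangoldt and Euler, and put
\[ \psi(x;q,a)=\sum_{\substack{n\le x\\ n\equiv a \bmod q}}\Lambda(n), \qquad E(x;q)=\max_{\gcd(a,q)=1}\left|\psi(x;q,a)-\frac{x}{\varphi(q)}\right|. \]
By the theorem of Bombieri and Vinogradov, for fixed $A,\varepsilon>0$,
\[ \sum_{q\le x^{1/2-\varepsilon}}E(x;q)\ll \frac{x}{(\log x)^A}. \]
This says nothing about a set as thin as the squares near a power of $x$, whose trivial contribution is already smaller than the right-hand side.

Elliott \cite{El} and Mikawa and Peneva \cite{MP} found analogues for the values of a polynomial. Baier and Zhao \cite{BZ} proved one for square moduli up to $x^{4/9-\varepsilon}$. They proved another, up to $x^{1/2-\varepsilon}$, for sets that are well-distributed in arithmetic progressions and have $\gg Q^{3/4}$ elements in $(Q,2Q]$. By longer arguments, Baker \cite{Bak1,Bak3} later reached $x^{9/20-\varepsilon}$ for polynomial moduli and $x^{1/2-\varepsilon}$ for squares. The application in \cite{BZ} to primes $am^2+1$ was improved by Matom\"aki \cite{Ma} and Merikoski \cite{Me}. For the present state of the large sieve with such moduli, see \cite{BCLZ}.

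Baier and Zhao write each modulus as $t$ times a conductor and apply Baier's large sieve for sparse sets \cite{Ba} separately for each $t$. The diagonal term is then paid once for every $t$, so the sum over $t$ has to be truncated. The outcome is a bound with ten terms and two free parameters, which is optimized once for general sets and again for squares. We keep the classical framework of Vaughan's identity and a large sieve, and make three changes.

\begin{enumerate}
\item We do not factor the moduli. We count the fractions $a/q$ in a short interval \emph{without reducing them}. Their multiplicity turns out to matter at only one rational number in the interval. This gives a single large sieve inequality for all conductors at once, in which the diagonal term is paid once. Section 4 proves it from scratch, so the theorem of \cite{Ba} is not needed.
\item In the bilinear sums we apply this inequality to the longer variable only. Orthogonality suffices for the shorter one.
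\item We do not take absolute values of individual character sums until the bilinear sums are reached. The linear sums and the condition $mn\le x$ can then be handled trivially. Neither the P\'olya-Vinogradov inequality nor a maximal large sieve is applied to the sparse set.
\end{enumerate}
Nothing is left to optimize, and the two theorems become the two ends of one statement.

The underlying devices are known. Sorting fractions by their determinant with a Dirichlet approximation is Wolke's method \cite{Wo}, as extended by Baier \cite{Ba}, and our Lemma~\ref{count} is a condensed form of it for unreduced fractions. The step from a count to a large sieve is Gallagher's \cite{Ga}. Baker \cite[Lemma 3]{Bak3} has a large sieve for characters to square moduli grouped by conductor, which he obtains by factoring the moduli. A kernel with the small conductors removed, like our \eqref{F}, was used by Drappeau \cite{Dr}.

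\section{Statements of Results}

For a set $S$ of natural numbers we write
\[ S(Q)=S\cap(Q,2Q], \qquad K=|S(Q)|, \qquad w(r)=|\{q\in S(Q): r\mid q\}|. \]
We call $S$ \emph{admissible} if two conditions hold uniformly in $Q$. First, for some fixed $\eta\in(0,1]$ and all $r\in\mathbb N$,
\begin{equation}\label{div}
w(r)\ll Kr^{-\eta}.
\end{equation}
Second, for each fixed $\varepsilon>0$, all intervals $I$ and all residue classes $l\bmod k$,
\begin{equation}\label{ap}
|\{q\in S(Q)\cap I: q\equiv l \bmod k\}|\ll Q^{\varepsilon}\gcd(k,l)\left(1+\frac{K|I|}{kQ}\right).
\end{equation}

Baier and Zhao also assume \eqref{div}. In place of \eqref{ap} they ask that $S$ be \emph{well-distributed}. This means that the sets $S_t=\{q: qt\in S\}$, $t\in\mathbb N$, satisfy
\begin{equation}\label{wd}
|\{q\in S_t\cap I: q\equiv l\bmod k\}|\ll (Rt)^{\varepsilon}\left(1+\frac{|S_t(R)|\,|I|}{kR}\right)
\end{equation}
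for all intervals $I\subset[R,2R]$ and coprime $k,l$. Their sets are admissible, and so is the set of squares (Lemma~\ref{adm}).

Theorems 1 to 5 below each contain the theorem with the same number in \cite{BZ}. Throughout, $A,\varepsilon>0$ are fixed, $x\ge3$, and implied constants may depend on $S$ and on the fixed parameters. We begin with the mean square estimates.

\begin{theorem}\label{BDH}
Let $S$ be admissible, with $|S(Q)|\gg Q^{1/2}$ for large $Q$. If $Q\le x^{1-\varepsilon}$, then
\[ \sum_{q\in S(Q)}\sum_{\substack{a=1\\ \gcd(a,q)=1}}^{q}\left|\psi(x;q,a)-\frac{x}{\varphi(q)}\right|^2\ll\frac{|S(Q)|}{Q}\frac{x^2}{(\log x)^A}. \]
\end{theorem}

\begin{theorem}\label{BDHsq}
We have
\[ \sum_{q\le x^{1/2-\varepsilon}}q\sum_{\substack{a=1\\ \gcd(a,q)=1}}^{q^2}\left|\psi(x;q^2,a)-\frac{x}{\varphi(q^2)}\right|^2\ll\frac{x^2}{(\log x)^A}. \]
\end{theorem}

The main result is the following.

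\begin{theorem}\label{BV}
Let $1/2\le\sigma\le2/3$, and let $S$ be admissible, with $|S(Q)|\gg Q^{\sigma}$ for large $Q$. If $Q\le x^{2/(6-3\sigma)-\varepsilon}$, then
\begin{equation}\label{BVeq}
\sum_{q\in S(Q)}E(x;q)\ll\frac{|S(Q)|}{Q}\frac{x}{(\log x)^A}.
\end{equation}
\end{theorem}

At $\sigma=2/3$ the range is $Q\le x^{1/2-\varepsilon}$, which \cite{BZ} obtains under the stronger assumption $|S(Q)|\gg Q^{3/4}$. At $\sigma=1/2$ the range is $Q\le x^{4/9-\varepsilon}$, and this yields the next two statements.

\begin{theorem}\label{BVsq}
We have
\[ \sum_{q\le x^{2/9-\varepsilon}}q\,E(x;q^2)\ll\frac{x}{(\log x)^A}. \]
\end{theorem}

\begin{theorem}\label{primes}
Infinitely many primes $p$ can be written as $am^2+1$ with natural numbers $m$ and $a\le p^{5/9+\varepsilon}$.
\end{theorem}

The last section, on which nothing else depends, shows that the method also gives the theorem of Baker \cite{Bak3}. In \cite{BZ} this range was conditional on a conjecture.

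\begin{theorem}\label{baker}
Theorem~\ref{BVsq} remains true with $1/4$ in place of $2/9$.
\end{theorem}

\section{Preliminary Lemmas}

We may assume that $x$ is large and $K\ge1$, so that $1/2\le Q\le x$ and the assumed lower bounds for $K$ hold for every such $Q$. We write $X\lessapprox Y$ if $X\ll x^{\nu}Y$ for every fixed $\nu>0$. A star restricts a sum to primitive characters. We put $\psi(x,\chi)=\sum_{n\le x}\Lambda(n)\chi(n)$, and let $\psi'(x,\chi)$ be $\psi(x,\chi)-x$ for principal $\chi$ and $\psi(x,\chi)$ otherwise. We freely use the divisor bound $\tau(n)\ll n^{\nu}$, the bound $q/\varphi(q)\ll\log 2q$, and
\begin{equation}\label{gcd}
\sum_{1\le h\le X}\gcd(h,k)\le X\tau(k).
\end{equation}

The first four lemmas are classical and do not involve sparse sets.

\begin{lemma}[Siegel-Walfisz]\label{SW}
For fixed $B>0$ there is $c>0$ such that $\psi'(x,\chi)\ll x\exp(-c\sqrt{\log x})$ for all characters of modulus at most $(\log x)^B$.
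\end{lemma}

\begin{lemma}[Vaughan's mean value theorem]\label{MVT}
For $D\ge1$,
\[ \sum_{r\le D}\frac{r}{\varphi(r)}\sumstar_{\chi\bmod r}|\psi(x,\chi)|\ll\left(x+x^{5/6}D+x^{1/2}D^2\right)(\log xD)^4. \]
\end{lemma}

\begin{lemma}[Vaughan's identity]\label{VI}
With subscripts denoting restrictions of the support, we have for $U\ge1$
\[ \Lambda=\Lambda_{\le U}+\mu_{\le U}*\log-(\mu_{\le U}*\Lambda_{\le U})*1+\mu_{>U}*(\Lambda_{>U}*1). \]
\end{lemma}

These are in sections 22, 28 and 24 of \cite{Da}, respectively.

\begin{lemma}\label{chars}
For $r\in\mathbb N$ and complex $\alpha_n$,
\begin{align}
\sumstar_{\chi\bmod r}\Big|\sum_{n\le N}\alpha_n\chi(n)\Big|^2&\le(N+r)\sum_{n\le N}|\alpha_n|^2,\label{orth}\\
\sumstar_{\chi\bmod r}\Big|\sum_{n\le N}\alpha_n\chi(n)\Big|^2&\le\sum_{\substack{b=1\\ \gcd(b,r)=1}}^{r}\Big|\sum_{n\le N}\alpha_ne\Big(\frac{bn}{r}\Big)\Big|^2,\label{gauss}
\end{align}
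where $e(t)=e^{2\pi it}$. Moreover, for integers $a$ and $n$,
\begin{equation}\label{prim}
\Big|\sumstar_{\chi\bmod r}\overline\chi(a)\chi(n)\Big|\le\gcd(n-a,r).
\end{equation}
\end{lemma}

\begin{proof}
Orthogonality and Cauchy's inequality give \eqref{orth}. Inequality \eqref{gauss} comes from Gauss sums; see section 27 of \cite{Da}. The sum in \eqref{prim} vanishes unless $\gcd(an,r)=1$, and then M\"obius inversion shows that it equals $\sum_{d\mid\gcd(n-a,r)}\varphi(d)\mu(r/d)$.
\end{proof}

\begin{lemma}\label{adm}
A well-distributed set satisfies \eqref{ap}. The set of squares is admissible.
\end{lemma}

\begin{proof}
For the first claim put $t=\gcd(k,l)$. Apply \eqref{wd} with $R=Q/t$ to the class $l/t\bmod k/t$ and the interval $t^{-1}(I\cap[Q,2Q])$, and use $|S_t(Q/t)|\le K$.

For the squares, $K\asymp\sqrt Q$. If $r\mid m^2$, then $m$ is a multiple of $\prod_{p^j\|r}p^{\lceil j/2\rceil}\ge\sqrt r$. This gives \eqref{div} with $\eta=1/2$. In \eqref{ap} we may take $k\le Q$, as otherwise the count is at most $1$. The $m>0$ with $m^2\in S(Q)\cap I$ lie in an interval of length $|I|/\sqrt Q$, so it suffices to show that $m^2\equiv l\bmod k$ has at most $2\gcd(k,l)\tau(k)$ roots. Fix a root $m_0$. A root $m$ with $\gcd(m-m_0,k)=d$ satisfies $m\equiv m_0\bmod d$ and $m\equiv-m_0\bmod k/d$. This leaves at most $g=\gcd(d,k/d)$ classes modulo $k$. If there is such a root, then $g$ divides $k$ and $2m_0$, hence also $2l$, and so $g\le2\gcd(k,l)$.
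\end{proof}

\section{Large sieve inequality with unreduced fractions}

Let $S$ be admissible and $1\le M\le x$. For real $\theta$ we consider the pairs
\begin{equation}\label{pairs}
(a,q)\in\mathbb Z\times S(Q)\quad\text{with}\quad\left|\frac aq-\theta\right|\le\frac1M,
\end{equation}
with no condition of coprimality. Let $P(M)$ be the least integer with the following property: for every $\theta$, all but at most $P(M)$ of the pairs \eqref{pairs} have the same ratio $a/q$.

\begin{lemma}\label{count}
Let $\gcd(b,k)=1$, $1\le k\le x$ and $H=\max(k,M|k\theta-b|)$. The number of pairs \eqref{pairs} with $a/q\ne b/k$ is $\lessapprox Q(K+H)/M$. In particular,
\begin{equation}\label{P}
P(M)\lessapprox\frac{KQ}{M}+\frac{Q}{\sqrt M}.
\end{equation}
\end{lemma}

\begin{proof}
We sort the pairs by the non-zero integer $h=ak-bq$. We have
\begin{equation}\label{h}
|h-q(k\theta-b)|=k|a-q\theta|\le\frac{2Qk}{M},
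\end{equation}
whence $|h|\le4QH/M$. Fix $h$. Then $q$ determines $a$, and $bq\equiv-h\bmod k$ places $q$ in one class $l\bmod k$, with $\gcd(l,k)=\gcd(h,k)$. Moreover, $q$ lies in an interval of length $4Qk/H$. This is trivial if $H=k$, and follows from \eqref{h} if $H=M|k\theta-b|$. So by \eqref{ap} and \eqref{gcd} the number of pairs is
\[ \lessapprox\sum_{0<|h|\le4QH/M}\gcd(h,k)\left(1+\frac KH\right)\lessapprox\frac{Q(K+H)}{M}. \]
Dirichlet's approximation theorem provides $b/k$ with $H\le\sqrt M$, which gives \eqref{P}.
\end{proof}

\begin{lemma}\label{LS}
For $R\ge1$ and complex $\alpha_m$,
\[ \sum_{r>R}w(r)\sumstar_{\chi\bmod r}\Big|\sum_{m\le2M}\alpha_m\chi(m)\Big|^2\ll M\Big(\max_{r>R}w(r)+P(M)\Big)\sum_{m\le2M}|\alpha_m|^2. \]
\end{lemma}

\begin{proof}
Put $T(\theta)=\sum_{m\le2M}\alpha_me(m\theta)$. A reduced fraction $b/r$ equals $a/q$ for exactly $w(r)$ pairs with $q\in S(Q)$. So by \eqref{gauss} the left-hand side is at most $\sum|T(a/q)|^2$, taken over the pairs with $q\in S(Q)$, $1\le a\le q$ and $q/\gcd(a,q)>R$. The fundamental theorem of calculus gives
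\[ |T(a/q)|^2\le\int_{a/q}^{a/q+1/M}\left(M|T(\theta)|^2+2|T(\theta)T'(\theta)|\right)d\theta. \]
These ranges of integration lie in $[0,2]$. By the definition of $P(M)$, each $\theta$ belongs to at most $\max_{r>R}w(r)+P(M)$ of them. By Cauchy's inequality and Parseval's identity, the integral over $[0,2]$ is $\ll M\sum|\alpha_m|^2$.
\end{proof}

\section{Proof of Theorem~\ref{BDH}}

Each character modulo $q$ is induced by a unique primitive character to a modulus $r\mid q$, and passing to that character changes $\psi'(x,\chi)$ by $O((\log x)^2)$. By orthogonality, the sum in the theorem is therefore
\[ \ll K(\log x)^4+\frac{\log x}{Q}\sum_rw(r)\sumstar_{\chi\bmod r}|\psi'(x,\chi)|^2. \]
Let $R=(\log x)^B$. The terms with $r\le R$ are negligible by Lemma~\ref{SW}. By Lemma~\ref{LS} with $M=x$ and by \eqref{div}, the rest of the sum over $r$ is $\ll(KR^{-\eta}+P(x))x^2\log x$. As $K\gg\sqrt Q$, \eqref{P} gives $P(x)\lessapprox K\sqrt{Q/x}\le Kx^{-\varepsilon/2}$. We conclude by taking $B=(A+2)/\eta$. \qed

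\section{Proof of Theorem~\ref{BV}}

Until the end of Lemma~\ref{bil} we use only that $S$ is admissible and $Q\le x^{1/2}$.

\subsection*{Small conductors}
Choose $a_q$ coprime to $q$ and $c_q=\pm1$ with $E(x;q)=c_q(\psi(x;q,a_q)-x/\varphi(q))$. Passing to primitive characters as in the previous section, we get
\[ \sum_{q\in S(Q)}E(x;q)=\sum_{q\in S(Q)}\frac{c_q}{\varphi(q)}\sum_{r\mid q}\ \sumstar_{\chi\bmod r}\overline\chi(a_q)\psi'(x,\chi)+O\left(K(\log x)^2\right). \]
Let $D=x^{1/6}$. By \eqref{div}, the terms with $r\le D$ contribute
\[ \ll\frac{K\log x}{Q}\sum_{r\le D}r^{-\eta}\sumstar_{\chi\bmod r}|\psi'(x,\chi)|\ll\frac KQ\frac{x}{(\log x)^A}. \]
Here we used Lemma~\ref{SW} for $r\le(\log x)^{(A+5)/\eta}$ and Lemma~\ref{MVT} for the other $r$. So we may assume $2Q>D$, and it remains to prove that
\begin{equation}\label{goal}
\sum_{n\le x}\Lambda(n)F(n)\lessapprox\frac KQx^{1-\delta}
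\end{equation}
for some fixed $\delta>0$, where
\begin{equation}\label{F}
F(n)=\sum_{q\in S(Q)}\frac{c_q}{\varphi(q)}\sum_{\substack{r\mid q\\ r>D}}\ \sumstar_{\chi\bmod r}\overline\chi(a_q)\chi(n).
\end{equation}

\subsection*{Linear sums}
The innermost sum in \eqref{F} has period $r$ in $n$ and mean zero. By \eqref{prim} and \eqref{gcd}, its absolute values over a period add up to at most $r\tau(r)$. Replacing $n$ by $mn$ either permutes its values or makes them all zero. Hence, uniformly for $m\in\mathbb N$ and $y,z\ge0$,
\begin{equation}\label{lin}
\sum_{n\le y}F(mn)\lessapprox K,\qquad\sum_{z<n\le z+y}|F(n)|\lessapprox K\left(1+\frac yQ\right).
\end{equation}

\subsection*{Bilinear sums}
These are the only sums that need Section 4.

\begin{lemma}\label{bil}
Let $M,N\ge1$, $MN=x$ and $\alpha_m,\beta_n\lessapprox1$. Then
\[ \sum_{m\le2M}\sum_{n\le2N}\alpha_m\beta_nF(mn)\lessapprox\frac KQx\sqrt\rho,\quad\text{where}\quad\rho=D^{-\eta}+\frac{Q}{KN}+\frac{P(M)}{K}\left(1+\frac QN\right). \]
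\end{lemma}

\begin{proof}
For some $R\in[D,2Q]$, the sum is
\[ \lessapprox\frac1Q\sum_{R<r\le2R}w(r)\sumstar_{\chi\bmod r}\Big|\sum_{m\le2M}\alpha_m\chi(m)\Big|\,\Big|\sum_{n\le2N}\beta_n\chi(n)\Big|. \]
We apply Cauchy's inequality. To the sum over $m$ we apply Lemma~\ref{LS}. To the sum over $n$ we apply \eqref{orth}, together with $\sum_rw(r)=\sum_{q\in S(Q)}\tau(q)\lessapprox K$. With $W=\max_{r>R}w(r)$, the square of the last display is thus
\[ \lessapprox\frac{1}{Q^2}\cdot M^2(W+P(M))\cdot KN(N+R)=\frac{Kx^2}{Q^2}(W+P(M))\left(1+\frac RN\right). \]
Now $W\ll KD^{-\eta}$ by \eqref{div}, and $WR\le2Q$ because $w(r)\le2Q/r$. The lemma follows.
\end{proof}

The hypotheses of the theorem imply
\[ Q\le x^{1/2-\varepsilon},\qquad\frac QK\ll Q^{1/2}\le x^{1/4-\varepsilon/2},\qquad\frac{Q^2}{K}\ll Q^{2-\sigma}\le x^{2/3-\varepsilon}. \]
Put $4\delta=\min(\eta/6,\varepsilon/2)$. For $x^{1/2}\le M\le x^{2/3}$ we then obtain from \eqref{P}
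\begin{equation}\label{rho}
\rho\lessapprox D^{-\eta}+\frac QK\left(\frac1N+\frac1{\sqrt M}\right)+\frac QM+\frac{Q^2}{x}+\frac{Q^2}{K}\frac{\sqrt M}{x}\ll x^{-4\delta}.
\end{equation}

\subsection*{Conclusion}
We insert Lemma~\ref{VI} with $U=x^{1/3}$ into \eqref{goal}. By \eqref{lin}, the term $\Lambda_{\le U}$ contributes $\lessapprox KU$. Each of the other three terms gives a sum
\[ \sum_{m\le U^2}\alpha_m\sum_{n\le x/m}\beta_nF(mn),\qquad|\alpha_m|,|\beta_n|\le\log x\quad(m,n\le x). \]
Values $m\le U$ occur only when $\beta=1$ or $\beta=\log$. They contribute $\lessapprox KU$, by \eqref{lin} and partial summation.

Cut the remaining range $(U,U^2]$ into $\lessapprox x^{\delta}$ intervals $(Y,Y']$ with $Y'\le(1+x^{-\delta})Y$. For $m\in(Y,Y']$, replace the condition $n\le x/m$ by $n\le x/Y$. All the terms so added have $x<mn\le x+x^{1-\delta}$. By the divisor bound and \eqref{lin}, their total is $\lessapprox Kx^{1-\delta}/Q$.

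Each interval now gives a sum as in Lemma~\ref{bil} with $M=\max(Y,x/Y)\in[x^{1/2},x^{2/3}]$, after exchanging the variables if necessary. By \eqref{rho}, this sum is $\lessapprox Kx^{1-2\delta}/Q$. Since $KU\le Kx^{5/6}/Q$, we have proved \eqref{goal}. \qed

\section{Proofs of Theorems~\ref{BDHsq}, \ref{BVsq} and \ref{primes}}

Let $S$ be the set of squares, and split the moduli $q^2$ into $O(\log x)$ ranges $(Q,2Q]$. In each range the weight $q\asymp\sqrt Q$ cancels the factor $K/Q$. So Theorem~\ref{BDHsq} follows from Theorem~\ref{BDH}, and Theorem~\ref{BVsq} from Theorem~\ref{BV} with $\sigma=1/2$, both used with $A+1$ in place of $A$.

For Theorem~\ref{primes}, we may take $\varepsilon<4/9$. Put $y=x^{2/9-\varepsilon/2}$. By Theorem~\ref{BVsq}, some $m\in(y,2y]$ has $E(x;m^2)\ll x/(y^2\log x)$. Hence $\psi(x;m^2,1)\gg x/y^2\ge x^{5/9}$. Higher prime powers contribute only $O(x^{1/2})$, so there is a prime $p=am^2+1\le x$. It satisfies $a<p/y^2\le p^{5/9+\varepsilon}$, and $p>y^2$ tends to infinity with $x$. \qed

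\section{The full range for square moduli}

Here we prove Theorem~\ref{baker}. Like Baker, we use Heath-Brown's identity and a sharper count of fractions, and we treat separately the case of two long variables. Let $S$ be the set of squares and $D/2<Q\le x^{1/2-\varepsilon}$. As before, it suffices to prove \eqref{goal}.

For reduced fractions the next lemma is due to Baier and Zhao \cite{BZ2}. The use of Weyl differencing in this setting goes back to Zhao \cite{Zh}.

\begin{lemma}\label{weyl}
For $x^{1/2}\le M\le x$ we have $P(M)\lessapprox KQ/M+\sqrt K$.
\end{lemma}

\begin{proof}
Let $G=\lfloor M/(4Q)\rfloor$, which is large. Given $\theta$, choose coprime $b,k$ with $1\le k\le GK$ and $|k\theta-b|\le1/(GK)$. If $k\le K$, then $H\ll K+Q/K\ll K$, and Lemma~\ref{count} suffices.

Let $k>K$. For a pair $(a,m^2)$ in \eqref{pairs}, $m$ determines $a$, and the distance $\|m^2\theta\|$ to the nearest integer is at most $1/(2G)$. Majorizing this condition by the Fej\'er kernel, we find that the number of pairs is
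\[ \ll\frac KG+\frac1G\sum_{1\le g\le G}|V(g)|,\quad\text{where}\quad V(g)=\sum_{m\le\sqrt{2Q}}e(gm^2\theta). \]
Weyl differencing and the divisor bound give
\[ \sum_{1\le g\le G}|V(g)|^2\lessapprox GK+\sum_{1\le j\le2G\sqrt{2Q}}\min\left(K,\frac1{\|j\theta\|}\right)\lessapprox GK+\frac{GK}{k}(K+k)\ll GK. \]
For the second step we split the $j$ into $O(GK/k)$ blocks of length $k/2$, in each of which the points $j\theta$ are $1/(2k)$-spaced modulo $1$. Cauchy's inequality completes the proof.
\end{proof}

For $x^{1/2}\le M\le x^{5/8}$ we have $N\ge x^{3/8}$, and so in Lemma~\ref{bil}
\begin{equation}\label{rho2}
\rho\lessapprox D^{-1/2}+\frac QM+\frac{Q^2}{x}+Q^{-1/4}+\frac{Q^{3/4}}{N}\ll x^{-2\kappa},\quad\text{where}\quad\kappa=\min\left(\frac1{48},\frac\varepsilon4\right).
\end{equation}

Heath-Brown's identity \cite{HB} states that on $[1,x]$, with $z=x^{1/4}$,
\[ \Lambda=\sum_{j=1}^4(-1)^{j-1}\binom4j\,\mu_{\le z}^{*j}*1^{*(j-1)}*\log. \]
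We therefore have to bound sums of $f_1(n_1)\cdots f_s(n_s)F(n_1\cdots n_s)$ over $n_1\cdots n_s\le x$, where $2\le s\le8$ and each $f_i$ is $\mu_{\le z}$, $1$ or $\log$.

Now let $\delta=\kappa/9$. Cover the range by $\lessapprox x^{8\delta}$ disjoint boxes $N_i\le n_i<(1+x^{-\delta})N_i$ with $N_i\ge1$ and $N_1\cdots N_s\le x$. By \eqref{lin}, dropping the condition $n_1\cdots n_s\le x$ costs $\lessapprox Kx^{1-\delta}/Q$ in total. So it is enough to show that each box contributes $\lessapprox Kx^{1-\kappa}/Q$. Order the variables so that $N_1\ge\dots\ge N_s$. When $N_i>z$ we may assume that $f_i$ is $1$ or $\log$.

\emph{Case 1: $N_1>x^{5/8}$.} Summing over $n_1$ by \eqref{lin}, we get $\lessapprox Kx^{3/8}\le Kx^{7/8}/Q$.

\emph{Case 2: $N_1\le x^{5/8}$ and $N_2\le z$.} Take $i$ maximal with $N_1\cdots N_i\le x^{5/8}$. This product exceeds $x^{3/8}$ unless $i=s$. With $Y=\max(N_1\cdots N_i,x^{3/8})$, we thus have $n_1\cdots n_i\le2Y$ and $n_{i+1}\cdots n_s\le2x/Y$. Lemma~\ref{bil} and \eqref{rho2} apply with $M=\max(Y,x/Y)$.

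\emph{Case 3: $N_2>z$.} For $i=1,2$ let $L_i(\chi)=\sum_{n_i}f_i(n_i)\chi(n_i)$, and let $D<r\le2Q$. We need the bound
\begin{equation}\label{fourth}
\sumstar_{\chi\bmod r}|L_i(\chi)|^4\lessapprox rN_i^2.
\end{equation}
It is known (compare \cite{CS}), and here it has a quick proof. By Gauss sums,
\[ |L_i(\chi)|=\frac1{\sqrt r}\Big|\sum_{0<|h|<r/2}\overline\chi(h)\gamma_h\Big|,\qquad\gamma_h=\sum_{n_i}f_i(n_i)e\Big(\frac{hn_i}{r}\Big)\lessapprox\min\left(N_i,\frac{r}{|h|}\right). \]
Split the sum over $h$ into dyadic blocks $J\le\pm h<2J$, and apply \eqref{orth} to the square of each block. A block contributes
\[ \lessapprox r^{-2}(r+J^2)J^2\min(N_i,r/J)^4\le rN_i^2+r^2, \]
and \eqref{fourth} follows because $r\le z^2<N_i^2$.

The other variables combine into one variable $n\le2N$ with coefficients $\beta_n\lessapprox1$, where $N=x/(N_1N_2)<x^{1/2}$. By H\"older's inequality, \eqref{fourth} and \eqref{orth},
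\[ \sumstar_{\chi\bmod r}\Big|L_1(\chi)L_2(\chi)\sum_{n\le2N}\beta_n\chi(n)\Big|\lessapprox\big(rN_1N_2N(N+r)\big)^{1/2}\ll\big(Qx^{3/2}\big)^{1/2}\le x^{1-\varepsilon/2}. \]
As $\sum_rw(r)\lessapprox K$, the box contributes $\lessapprox Kx^{1-\varepsilon/2}/Q$.

This proves \eqref{goal}, and hence \eqref{BVeq}, for the squares and all $Q\le x^{1/2-\varepsilon}$. Theorem~\ref{baker} follows by the dyadic splitting of Section 7. \qed

\end{document}
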